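\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[letterpaper]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Cond}{\mathcal{C}}
\newcommand{\Adv}{\mathsf{Advantage}}
\newcommand{\Std}{\mathsf{Standard}}
\newcommand{\one}{\mathbf{1}}

\title{The Extent of the Escape from Arrow's Theorem:\\ Sharp Characterizations in the Advantage-Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday and Kelley proved that a collective choice rule is representable in their Advantage-Standard (AS) model if and only if it satisfies weak IIA and orderability, and that some transitive AS representable rules satisfy Pareto and have no vetoer. We sharpen both results. First, with $n$ voters, orderability can be replaced by a ban on certain cycles of length at most $\ell(n)$, and on no smaller range of lengths, where $\ell(n)=3^n-\Theta(3^n/n)$. Second, we determine which strengthenings of transitivity allow AS representable rules with Pareto and no vetoer, for any number of candidates. They are those that admit every product of a chain with a two-element chain. Under neutrality, they are those that admit all partial orders of dimension at most $2$, and under anonymity, those that admit all partial orders of dimension at most $\lfloor n/2\rfloor+1$. Under both axioms, an arbitrary hereditary rationality condition can be met for every electorate if and only if it follows from transitivity. These four characterizations remain true when orderability is dropped.
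\end{abstract}

\tableofcontents

\section{Introduction}

By Arrow's Impossibility Theorem (\citealt{Arrow1951}), a rule that turns voters' rankings of three or more candidates into a complete and transitive social ranking must have a dictator if it obeys the Pareto principle and Independence of Irrelevant Alternatives (IIA). The conclusion largely survives if IIA is relaxed to \textit{weak IIA}, which lets other candidates erase a strict social preference but not reverse it. There is then still a voter with a veto (\citealt{Baigent1987}, \citealt{Campbell2000}), even if social preference is only a semiorder (\citealt{Cato2015}).\footnote{For weak IIA without the Pareto principle, see \citealt{Coban2014}.}

\citet{HK} respond with the \textit{Advantage-Standard} (AS) model. In this model, society prefers $x$ to $y$ when the advantage of $x$ over $y$, which depends on how voters rank that pair, exceeds a standard, which depends on the rest of the profile. Their main theorem says that a rule is AS representable exactly when it satisfies weak IIA and a condition called \textit{orderability}. They also give an AS representable rule that is transitive, anonymous, neutral, Paretian, and free of vetoers.

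Two questions remain. The first concerns the characterization. IIA and weak IIA compare two profiles at a time, whereas orderability asserts that a suitable ordering exists. The failures of orderability exhibited by Holliday and Kelley all involve four profiles. Is there a characterization by axioms of this simple kind? We identify the exact number of profiles that such axioms must compare. With $n$ voters it is $2\ell(n)$, where $\ell(n)$ is the length of a longest cycle of a certain type in $\{-1,0,1\}^n$, and we prove that $\ell(n)=3^n-\Theta(3^n/n)$.

The second question is how much social rationality the model can deliver. Semiorders are too much to ask, partial orders are not, and infinitely many conditions lie in between. We classify all hereditary strengthenings of transitivity, with no symmetry axiom, with neutrality, and with anonymity. We then show that with both axioms, transitivity is the strongest condition that can be met for all electorates. Our impossibility results assume only weak IIA, while our constructions are AS representable. Thus orderability, though costly to test, does not affect which of these conditions can be met.

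Section \ref{Framework} fixes the framework and states the earlier results. Section \ref{Cycles} gives the sharp form of the characterization theorem. Section \ref{Rationality} classifies the strengthenings of transitivity, Section \ref{Both} treats anonymity and neutrality together, and Section \ref{Conclusion} concludes. The longer proofs are deferred to the Appendix.

\section{The Arrovian Framework and the AS Model}\label{Framework}

Throughout, $X$ is a finite set of at least three \textit{candidates} and $V=\{1,\dots,n\}$ is a set of $n\geq2$ \textit{voters}. A \textit{profile} $\R$ gives each voter a complete and transitive relation on $X$, her \textit{ballot}. A \textit{collective choice rule} (CCR) $f$ gives each profile a binary relation $f(\R)$ on $X$, whose strict part we denote by $P_f(\R)$, or just $P$. When we construct a CCR, we specify an asymmetric relation $P$ and let $f(\R)$ be its reflexive closure, which is transitive if $P$ is.

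For distinct $x,y$, the \textit{pattern} $q_\R(x,y)\in\{-1,0,1\}^V$ has $i$th entry $1$, $0$, or $-1$ according as voter $i$ prefers $x$, is indifferent, or prefers $y$. We write $q^S$ for the pattern equal to $1$ on $S\subseteq V$ and $-1$ elsewhere, and $\one$ for $q^V$. Candidate $x$ \textit{dominates} $y$ if $q_\R(x,y)=\one$. The \textit{context} $\R^{-x,y}$ results from deleting $\langle x,y\rangle$ and $\langle y,x\rangle$ from every ballot. A pattern and a context together determine at most one profile.

We use the following properties of a CCR $f$:
\begin{itemize}
\item \textit{Pareto}: if $x$ dominates $y$ in $\R$, then $xP_f(\R)y$;
\item \textit{anonymity}: permuting the voters leaves the output unchanged;
\item \textit{neutrality}: permuting the candidates permutes the output in the same way;
\item \textit{weak IIA}: if $q_\R(x,y)=q_{\R'}(x,y)$ and $xP_f(\R)y$, then not $yP_f(\R')x$;
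\item \textit{no veto}: there is no \textit{vetoer}, i.e., no voter whose strict preference for any $x$ over any $y$ always rules out $yP_f(\R)x$.
\end{itemize}
Let $\mathcal P^+(x,y)$ be the set of patterns $q_\R(x,y)$ of profiles with $xP_f(\R)y$. Under weak IIA, we can define the \textit{sign function} of $x,y$ by
\[\sigma_{x,y}(q)=\begin{cases}1&\mbox{if }q\in\mathcal P^+(x,y)\\ -1&\mbox{if }-q\in\mathcal P^+(y,x)\\ 0&\mbox{otherwise.}\end{cases}\]
Note that $\sigma_{y,x}(-q)=-\sigma_{x,y}(q)$. Under anonymity, $\sigma_{x,y}$ is invariant under permuting the entries of $q$. Under neutrality, all pairs have the same sign function, and it is odd.

\begin{definition}[\citealt{HK}]
A CCR $f$ is \textit{AS representable} if there are functions $\Adv$ and $\Std$, with values in a totally ordered group with identity $e$, such that $\Adv(y,x,-q)=\Adv(x,y,q)^{-1}$, all standards are at least $e$, and for all profiles $\R$ and distinct $x,y$,
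\begin{equation}\label{AS}
xP_f(\R)y\iff \Adv(x,y,q_\R(x,y))>\Std(x,y,\R^{-x,y}).
\end{equation}
It is \textit{orderable} if each $\mathcal P^+(x,y)$ carries a complete and transitive relation $\leqslant$ such that $xP_f(\R)y$ implies $xP_f(\R')y$ whenever $\R^{-x,y}=\R'^{-x,y}$ and $q_\R(x,y)\leqslant q_{\R'}(x,y)$.
\end{definition}

\begin{theorem}[\citealt{HK}]\label{HKmain}
AS representability is equivalent to the conjunction of weak IIA and orderability.
\end{theorem}

Their example for the next result is a CCR based on the Gillies covering relation.

\begin{theorem}[{\citealt[\S~4.1]{HK}}]\label{HKcover}
For $n\geq3$ and every $X$, some transitive, AS representable CCR satisfies Pareto, anonymity, neutrality, and no veto.
\end{theorem}

By a \textit{poset} we mean a finite set with an asymmetric and transitive relation. A relation \textit{omits} a poset $E$ if none of its restrictions is isomorphic to $E$. Let $\mathbf a+\mathbf b$ be the poset consisting of two unrelated chains of sizes $a$ and $b$. The strict weak orders are the posets omitting $\mathbf 2+\mathbf 1$, and the semiorders are those omitting $\mathbf 2+\mathbf 2$ and $\mathbf 3+\mathbf 1$.

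\begin{theorem}[\citealt{Baigent1987}, \citealt{Campbell2000}, \citealt{Cato2015}]\label{OldVeto}
A CCR satisfying Pareto and weak IIA has a vetoer if either $|X|\geq4$ and every $P_f(\R)$ is a strict weak order, or $|X|\geq6$ and every $P_f(\R)$ is a semiorder.
\end{theorem}

\section{Advantage Cycles}\label{Cycles}

In this section, we replace orderability by a condition on finitely many profiles and find how many are needed. If one pattern secures a strict preference in a context where another does not, then the CCR reveals the first to be the greater advantage.

\begin{definition}
Given distinct $x,y$, write $q\to q'$ if there are profiles $\R,\R'$ with the same context for $x,y$ and with patterns $q,q'$, respectively, such that $xP_f(\R')y$ but not $xP_f(\R)y$. An \textit{advantage cycle} of length $k$ is a sequence $q^1\to\dots\to q^k\to q^1$ for one pair $x,y$. A CCR is \textit{$k$-orderable} if it has no advantage cycle of length at most $k$.
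\end{definition}

The following lemma is a variant of Theorem \ref{HKmain}, proved by the usual method of revealed preference (cf.\ \citealt{Richter1966}). It does not need universal domain, which answers, for the characterization theorem, Holliday and Kelley's question about restricted domains.

\begin{lemma}\label{Acyclic}
A rule defined on any set $D$ of profiles is AS representable on $D$ if and only if it satisfies weak IIA and has no advantage cycle.
\end{lemma}

\begin{proof}
Given a representation, $q\in\mathcal P^+(x,y)$ implies $\Adv(x,y,q)>e$ and hence $\Adv(y,x,-q)<e$, which gives weak IIA. Advantage strictly increases along $\to$, so there is no cycle.

Conversely, for $q\in\mathcal P^+(x,y)$, let $\Adv(x,y,q)$ be the largest number of terms in a $\to$-chain within $\mathcal P^+(x,y)$ ending in $q$, and let $\Adv(y,x,-q)$ be its negative. These assignments are consistent by weak IIA. Let all other advantages be $0$. Let the standard of a context be the maximum of $0$ and the advantages of those profiles in $D$ with that context at which $xPy$ fails. Then the inequality in (\ref{AS}) fails when $xPy$ does. If $xPy$ holds with pattern $q'$, then $q'$ has positive advantage, and $q\to q'$ for every failing pattern $q$ in the same context. So the advantage of $q'$ exceeds the standard.
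\end{proof}

If every pattern could be combined with every context, it would suffice to exclude cycles of length $2$, as in the theory of biorders (\citealt{Doignon1984}). But transitivity of the ballots limits the combinations, and this leads to the following notion.\footnote{It is a relative of the snake-in-the-box codes of \citet{Kautz1958}.}

\begin{definition}
The \textit{box} spanned by $q,q'\in\{-1,0,1\}^n$ is the set of points that agree with them wherever they agree with each other. A \textit{shielded cycle} is a cyclic sequence of at least three distinct points such that the box spanned by two consecutive terms never contains a further term. Let $\ell(n)$ be the greatest length of a shielded cycle in $\{-1,0,1\}^n$.
\end{definition}

\begin{example}
The sequence $(1,0),(1,-1),(0,-1),(0,1),(-1,1),(-1,0)$ is a shielded cycle, since the remaining point of each box has equal coordinates. Appending constant coordinates gives $\ell(n)\geq6$ for all $n\geq 2$. By the next theorem, $\ell(2)=6$.
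\end{example}

We can now state the first of our main results.

\begin{restatable}{theorem}{Sharp}\label{SharpThm}
Let $|X|\geq3$ and $n\geq2$.
\begin{enumerate}
\item A CCR is AS representable if and only if it satisfies weak IIA and is $\ell(n)$-orderable.
\item Some transitive CCR satisfies Pareto and weak IIA and is $(\ell(n)-1)$-orderable but is not AS representable.
\item For an absolute constant $C$,
\[\Big(1-\frac Cn\Big)3^n\leq\ell(n)\leq\Big(1-\frac1{n+1}\Big)3^n.\]
\end{enumerate}
\end{restatable}

There are only $3^n$ patterns, so the shortest refutation of AS representability may have to pass through nearly all of them. No other choice of axioms avoids this. Call a property of CCRs a \textit{$p$-profile condition} if a CCR has it whenever, on each set of at most $p$ profiles, it agrees with some CCR that has it (cf.\ \citealt{Fishburn1987}). Thus IIA and weak IIA are $2$-profile conditions, and any conjunction of $p$-profile conditions is another.

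\begin{restatable}{corollary}{Profiles}
AS representability is a $p$-profile condition if and only if $p\geq2\ell(n)$.
\end{restatable}

\section{AS Representability and Social Rationality}\label{Rationality}

We now close the gap between Theorems \ref{HKcover} and \ref{OldVeto}.

\begin{definition}
A \textit{rationality condition} is a class $\Cond$ of asymmetric relations on finite sets that is hereditary, i.e., closed under isomorphism and restriction. A CCR \textit{satisfies} $\Cond$ if every $P_f(\R)$ is in $\Cond$. For a given $n$, we say that $\Cond$ is \textit{compatible} with a list of axioms if for every $X$, some CCR satisfies $\Cond$ and those axioms.
\end{definition}

Any set of universally quantified requirements on strict preference defines a rationality condition. So does a bound on the \textit{dimension} of a poset, the least number of linear orders whose intersection it is (\citealt{Dushnik1941}). A \textit{ladder} is a set $\{1,\dots,k\}\times\{0,1\}$ with the coordinatewise order.

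\begin{restatable}{theorem}{Classification}\label{ClassThm}
Let $n\geq3$, and let $\Cond$ be a rationality condition consisting of posets. Then $\Cond$ is compatible with AS representability, Pareto, and
\begin{enumerate}
\item no veto if and only if it contains all ladders;
\item no veto and neutrality if and only if it contains all posets of dimension at most $2$;
\item no veto and anonymity if and only if it contains all posets of dimension at most $\lfloor n/2\rfloor+1$.
\end{enumerate}
Each equivalence remains true with weak IIA in place of AS representability, and the third remains true without no veto.
\end{restatable}

Sections \ref{Free} and \ref{Constructions} prove the ``if'' directions. Section \ref{Necessity} states the two results behind the converses.

\subsection{Obtaining orderability}\label{Free}

Call an assignment of an asymmetric relation $U(\R)$ to each profile \textit{pairwise} if whether $xU(\R)y$ depends only on $x$, $y$, and $q_\R(x,y)$.

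\begin{lemma}\label{Sandwich}
Let $U$ and $M$ be pairwise. If $U(\R)\subseteq P_f(\R)\subseteq M(\R)$ for all $\R$, and $P_f(\R)$ depends only on $U(\R)$ and $M(\R)$, then $f$ is AS representable.
\end{lemma}

\begin{proof}
Let the advantage of $x$ over $y$ be $2$ if $xUy$, and $1$ if $xMy$ but not $xUy$. Use $-2$ and $-1$ in the reversed cases and $0$ otherwise. In a fixed context for $x,y$, all profiles with advantage $1$ have the same $U$ and $M$, and hence the same $P$. Let the standard be $0$ if $xPy$ holds at these profiles and $1$ otherwise. Then (\ref{AS}) holds.
\end{proof}

Given $U$, $M$, and $\Cond$, list the members of $\Cond$ with underlying set $X$, putting linear orders first. The \textit{first-fit} CCR outputs the first listed relation lying between $U(\R)$ and $M(\R)$. Provided that there always is one, this CCR is AS representable by Lemma \ref{Sandwich}. It outputs $M(\R)$ whenever that is a linear order in $\Cond$.

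\begin{proposition}
For every CCR $f$ satisfying weak IIA, some AS representable CCR satisfies every rationality condition that $f$ does, satisfies Pareto if $f$ does, and is anonymous if $f$ is.
\end{proposition}

\begin{proof}
Let $xU(\R)y$ (resp.\ $xM(\R)y$) if $xP_f(\R')y$ for every (resp.\ some) $\R'$ with $q_{\R'}(x,y)=q_\R(x,y)$. Apply first-fit to a list of the strict outputs of $f$. The relation $P_f(\R)$ always fits. If $f$ satisfies Pareto, then $U$ includes domination, and if $f$ is anonymous, then so are $U$ and $M$.
\end{proof}

\subsection{Three AS representable CCRs}\label{Constructions}

Let $L_i$ be the strict linear order obtained from ballot $i$ by breaking ties according to a fixed order of $X$. Observe that a poset embeds in a ladder exactly when there are a linear order $L$ and a $\{0,1\}$-valued function $c$ such that
\begin{equation}\label{Ladder}
x\mbox{ is above }y\iff xLy\mbox{ and }c(x)\geq c(y).
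\end{equation}

\begin{example}[Ladders]\label{ExLadder}
Suppose $\Cond$ contains all ladders, and fix distinct $a,b\in X$. Let $U$ be domination. Let $M$ agree with $L_1$ on all pairs other than $\{a,b\}$, and put $aMb$ if $aL_1b$ and $aL_2b$, and $bMa$ otherwise. Take $L=L_1$ in (\ref{Ladder}), with $c(x)=1$ exactly when $xL_2a$. The resulting poset lies between $U$ and $M$, so first-fit is defined, and it satisfies Pareto.

If voter $1$ ranks $a$ first and $b$ second while voter $2$ prefers $b$, then $M$ is a linear order with $bMa$. So voter $1$ is not a vetoer. If voter $1$ prefers $b$ to $a$, then $M=L_1$. So no one else is a vetoer.
\end{example}

\begin{example}[Dimension two]\label{ExTwo}
Let $xUy$ if voters $1$ and $2$ both strictly prefer $x$ to $y$, and let $xMy$ if more of the voters $1,2,3$ prefer $x$ to $y$ than $y$ to $x$. The sets $D$ such that $xMy$ for all $x\in D$ and $y\notin D$ are nested, so they cut $X$ into ordered layers. Put $xPy$ if $x$ is in a higher layer than $y$ or $xUy$. This CCR is neutral, satisfies Pareto, and is AS representable by Lemma \ref{Sandwich}. If all voters but one submit the same linear order, that order is the output, so there is no vetoer.

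Since $U\subseteq M$, we never have $xUy$ with $y$ in a higher layer. Order $X$ by layers, breaking ties by ballot $1$, then by the reverse of ballot $2$, and then by a fixed linear order. Order it again with the two voters exchanged and the fixed order reversed. The intersection of these two orders is $P$.
\end{example}

\begin{example}[Dimension $\lfloor n/2\rfloor+1$]\label{ExMaj}
Suppose $\Cond$ contains all posets of dimension at most $k=\lfloor n/2\rfloor+1$. Let $U$ be domination, and let $xMy$ if $xL_iy$ for at least $k$ voters $i$. Then $L_1\cap\dots\cap L_k$ lies between $U$ and $M$, so first-fit is defined. It satisfies Pareto, and it is anonymous because $U$ and $M$ are. Since $n-1\geq k$, a linear order shared by all voters but one is the output, so there is no vetoer.
\end{example}

\subsection{Unavoidable social preferences}\label{Necessity}

The posets $\mathbf2+\mathbf1$, $\mathbf2+\mathbf2$, and $\mathbf3+\mathbf1$ all embed in ladders. The next theorem shows that this is the feature responsible for Theorem \ref{OldVeto}.

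\begin{restatable}{theorem}{Veto}\label{VetoThm}
Let $E$ be a poset with $m\geq3$ elements that embeds in a ladder, and let $|X|\geq4m$. If $f$ satisfies Pareto and weak IIA, and every $P_f(\R)$ is transitive and omits $E$, then $f$ has a vetoer.
\end{restatable}

By Example \ref{ExLadder}, omitting any other poset fails to force a vetoer, however large $X$ is. For weak orders and semiorders, Theorem \ref{OldVeto} gives better bounds on $|X|$ than ours.

For the remaining impossibility results, we show that with enough candidates, any CCR behaves like a rule satisfying IIA on some part of some profile.\footnote{Ramsey's theorem is a standard means of making a relation on a grid depend only on coordinatewise comparisons. See \citealt{FishburnGraham} for the case of linear orders.} A \textit{pairwise rule} is a function $g:\{-1,0,1\}^V\to\{-1,0,1\}$. For a profile $\R$ on $\{1,\dots,m\}$ and $x<y$, put $xP_g(\R)y$ if $g(q_\R(x,y))=1$ and $yP_g(\R)x$ if $g(q_\R(x,y))=-1$.

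\begin{restatable}{lemma}{Canon}\label{CanonLem}
Fix $n$ and a rationality condition $\Cond$. Suppose that for each $X$, the CCR $f_X$ satisfies $\Cond$, Pareto, and weak IIA. Then there are a pairwise rule $g$ and a sign function $\sigma$ of some pair under some $f_X$ such that $g(\one)=1$, $g(-\one)=-1$, $g(q)\in\{0,\sigma(q)\}$ for every $q$, and $P_g(\R)\in\Cond$ for every $m$ and every profile $\R$ on $\{1,\dots,m\}$.
\end{restatable}

\section{Anonymity and Neutrality Together}\label{Both}

The CCR in Theorem \ref{HKcover} satisfies both symmetry axioms for every electorate. We now show that no such CCR can have any further hereditary rationality property. Here $\Cond$ is not assumed to imply transitivity or even acyclicity.

\begin{restatable}{theorem}{Optimal}\label{OptimalThm}
For any rationality condition $\Cond$, the following are equivalent:
\begin{enumerate}
\item for every $n\geq3$, $\Cond$ is compatible with AS representability, Pareto, anonymity, neutrality, and no veto;
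\item for infinitely many $n$, $\Cond$ is compatible with weak IIA, Pareto, anonymity, and neutrality;
\item $\Cond$ contains all posets.
\end{enumerate}
\end{restatable}

For a fixed $n$, one might expect a fourth clause in Theorem \ref{ClassThm}, with a new dimension threshold for the two axioms together. There is no such clause in general.

\begin{restatable}{proposition}{Fixed}\label{FixedProp}
Consider AS representable CCRs with transitive strict outputs that satisfy Pareto, anonymity, and neutrality.
\begin{enumerate}
\item For each $n$, there is a poset of dimension $\lfloor n/2\rfloor+2$ that, for every $X$, is omitted by all outputs of some such CCR.
\item If $n=3$ and $|X|\geq19$, every such CCR has an output of dimension at least $3$.
\end{enumerate}
\end{restatable}

By part 1 and Theorem \ref{ClassThm}, the largest $d$ for which all posets of dimension at most $d$ are unavoidable is still $\lfloor n/2\rfloor+1$. By part 2, admitting those posets is no longer sufficient when $n=3$.

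\section{Conclusion}\label{Conclusion}

The characterization of AS representability holds with $\ell(n)$-orderability in place of orderability, and no axiomatization uses fewer profiles. Yet in Theorems \ref{ClassThm} and \ref{OptimalThm}, AS representability permits exactly the rationality conditions that weak IIA permits. What limits those conditions is the symmetry demanded of the rule. With full symmetry and arbitrary electorates, the limit is transitivity.

We have not determined the constant in $3^n-\ell(n)=\Theta(3^n/n)$, nor an exact criterion for compatibility with both symmetry axioms at a fixed $n$. Also, the results that rely on Lemma \ref{CanonLem} use very many candidates, and they leave open what can be achieved with few.

\appendix
\section{Appendix}

\subsection{Characterization of AS representability}

Call two points \textit{neighbors} if they differ in exactly one coordinate.

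\begin{lemma}\label{Upper}
A shielded cycle in $\{-1,0,1\}^n$ has length at most $n3^n/(n+1)$, and there are two points off the cycle that differ in every coordinate.
\end{lemma}

\begin{proof}
Each term $q$ has at least two neighbors off the cycle. Indeed, if $q$ differs from its successor or predecessor in two or more coordinates, then their box contains four such neighbors. Otherwise the two boxes are distinct three-point lines through $q$, and each contains one. Every point has $2n$ neighbors, so the length $k$ satisfies $2k\leq2n(3^n-k)$. This is the stated bound.

Take $s$ off the cycle, and choose $v,w$ such that $s,v,w$ take three different values in each coordinate. If some point differing from $s$ everywhere is off the cycle, we are done. Otherwise $v$ and $w$ are on the cycle, and each of their off-cycle neighbors arises by changing one coordinate to agree with $s$. Each has two such neighbors, so we can choose one for $v$ and one for $w$ that use different coordinates. These two points differ everywhere.
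\end{proof}

\begin{lemma}\label{Lower}
$\ell(n)\geq(1-O(1/n))3^n$.
\end{lemma}

\begin{proof}
Assume $n$ is large, and rename the alphabet $F=\{0,1,2\}$. The \textit{third point} of two neighbors is the remaining point of their box. A \textit{path system} in $F^b$ is a family of disjoint paths, possibly single points, whose edges join neighbors and have their third points on none of the paths. The \textit{tripling} of a path $\pi=(p_0,\dots,p_\lambda)$ is the path
\[(p_1,0),\dots,(p_\lambda,0),\ (p_\lambda,1),\dots,(p_0,1),\ (p_0,2),\dots,(p_{\lambda-1},2).\]
It has $3\lambda$ edges. It covers $\pi\times F$ except for $(p_0,0)$ and $(p_\lambda,2)$, and each edge in the new coordinate has one of these as its third point.

We will repeatedly replace each path $\pi$ of a system by disjoint paths in $\pi\times F^s$, each of whose edges either copies an edge of $\pi$ or changes a new coordinate and has an uncovered third point. The result is always a path system.

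\textit{Step 1: a system with many edges.} If $s=(3^r-1)/2$ with $r\geq1$, the ternary Hamming code partitions $F^s$ into balls, each consisting of a center and its $2s$ neighbors (\citealt{MacWilliams1977}). Take a path $\pi=(p_0,\dots,p_\lambda)$ and a ball with center $z$. Triple $\pi$ along the line through $z$ in the first direction, with $z$ in the role of $0$. In each other direction, join the copies of $\pi$ over the two neighbors of $z$ by an edge at $p_0$. Its third point $(p_0,z)$ is uncovered. Thus $2s+1$ copies of $\pi$ become $s$ paths, at the cost of two points. Do this for all paths and balls. If $\gamma$ is the number of paths and $\eta$ the number of uncovered points, both divided by the size of the ambient space, their new values satisfy
\[\gamma'=\frac{s\gamma}{2s+1}\leq\frac\gamma2,\qquad \eta'=\eta+\frac{2\gamma}{2s+1}\leq\eta+\frac\gamma s.\]

Start with the single point $F^0$, so $\gamma=1$ and $\eta=0$. For $0\leq j<\lceil\log_2n\rceil$, apply the operation with the largest admissible $s\leq t_j:=(2/3)^jn/20$. For large $n$ we have $t_j\geq1$, and then $s>t_j/4$. At the end,
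\[\gamma\leq\frac1n,\qquad\eta\leq\frac{80}n\sum_{j\geq0}\Big(\frac34\Big)^j=\frac{320}n.\]
So the ratio of edges to ambient points is $1-\eta-\gamma\geq1-321/n$, and we have used at most $3n/20$ coordinates. Discard the one-point paths and triple the others $\lceil\log_3(2n+1)\rceil$ times, which preserves this ratio. If the number of paths is odd, delete a middle edge from one. We now have a system in $F^b$, with $b\leq n/6$, consisting of an even number $m$ of paths $\pi_c$, for $c\in\mathbb Z_m$. Each has at least $n$ edges, and together they have $(1-O(1/n))3^b$ edges.

\textit{Step 2: joining the paths.} By induction, after $s\leq\lambda$ triplings of $(p_0,\dots,p_\lambda)$, the points with new coordinates $0^s$ form an initial segment lying over $p_s,\dots,p_\lambda$. Those with new coordinates $2^s$ form a final segment lying over $p_0,\dots,p_{\lambda-s}$.

Since $m\leq3^b\leq2^{2b}$, we can choose distinct words $w_c\in F^{4b}$, lying in $\{1,2\}^{2b}\times\{0\}^{2b}$ for even $c$ and in $\{0\}^{2b}\times\{1,2\}^{2b}$ for odd $c$. Then $w_c$ and $w_{c+1}$ differ in every coordinate. Triple $\pi_c$ a total of $4b$ times. Permute the symbols in each new coordinate, separately for each $c$, so that the first point carries the odd-indexed word among $w_c,w_{c+1}$ and the last point carries the even-indexed one.

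Now triple every path $k=n-5b\geq n/6$ more times. Keep only the last point of its initial segment over $0^k$ and only the first point of its final segment over $2^k$. This removes at most a fraction $2\cdot3^{-k}$ of the edges. Path $c$ now has exactly one point over $0^k$, an endpoint carrying its even-indexed word, and exactly one over $2^k$, an endpoint carrying its odd-indexed word. Hence the set $F^b\times\{w_c\}\times\{0^k\}$ for even $c$, or $F^b\times\{w_c\}\times\{2^k\}$ for odd $c$, contains exactly two covered points. They are endpoints of paths $c-1$ and $c$, and their box lies in that set. Making each such pair consecutive gives one shielded cycle of length $(1-O(1/n))3^n$.
\end{proof}

\Sharp*

\begin{proof}
Part 3 follows from Lemmas \ref{Upper} and \ref{Lower}.

Call a voter \textit{free} in a context for $x,y$ if she ranks each other candidate strictly above both or strictly below both. A free voter can rank $x$ against $y$ in any of the three ways. Any other voter ranks some candidate weakly between $x$ and $y$, so the context determines her ranking of the pair. Consequently, if two patterns occur with a context, then so does every pattern in their box.

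For part 1, by Lemma \ref{Acyclic} it suffices to show that a shortest advantage cycle $q^1\to\dots\to q^k\to q^1$ with $k\geq3$ is shielded. Its terms are distinct. Suppose a further term $q^t$ lies in the box of $q^j,q^{j+1}$. Then $q^t$ occurs with the context witnessing $q^j\to q^{j+1}$. According as $xPy$ holds or fails at the resulting profile, we have $q^j\to q^t$ or $q^t\to q^{j+1}$. Either gives a shorter cycle.

For part 2, take a shielded cycle $q^1,\dots,q^{\ell(n)}$, indexed cyclically. By Lemma \ref{Upper}, after permuting the symbols in each coordinate we may assume that it avoids $\one$ and $-\one$. Fix distinct $x,y$, and define a context $T_j$ as follows. A voter on whom $q^j$ and $q^{j+1}$ differ ties all other candidates above $x$ and $y$. Any remaining voter $i$ ranks $x$ against $y$ according to $q^j_i$ and ties all other candidates with $x$. The patterns occurring with $T_j$ are exactly those in the box of $q^j,q^{j+1}$, so these contexts are distinct. Both kinds of voter are present, since the box is neither a point nor the whole space.

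Let $P_f(\R)$ be domination, with the pair $\langle x,y\rangle$ added when $\R$ has context $T_j$ and pattern $q^{j+1}$ for some $j$. At such a profile, no candidate dominates $x$ and $y$ dominates no candidate. So $P_f(\R)$ is asymmetric and transitive. Pareto is clear. Weak IIA holds because $yPx$ only when $q_\R(x,y)=-\one$, in which case $xPy$ never holds.

Only the ordered pair $x,y$ has any arrows. The pattern $\one$ has no outgoing arrow, and the other patterns off the cycle have no incoming arrow. Among the $q^j$, shielding ensures that the only arrows are $q^j\to q^{j+1}$, each witnessed only in $T_j$. So $f$ has an advantage cycle of length $\ell(n)$ and none shorter.
\end{proof}

\Profiles*

\begin{proof}
A CCR that is not AS representable violates weak IIA or has an advantage cycle of length at most $\ell(n)$. Either is witnessed by at most $2\ell(n)$ profiles. Conversely, let $f$ be the CCR just constructed. A set $D$ of fewer than $2\ell(n)$ profiles misses one of the witnesses of its cycle, so $f$ is AS representable on $D$. The functions in the proof of Lemma \ref{Acyclic} are defined for all patterns and contexts. Using (\ref{AS}) outside $D$ therefore gives an AS representable CCR that agrees with $f$ on $D$.
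\end{proof}

\subsection{Vetoers and ladders}

\Veto*

\begin{proof}
Represent $E$ by $L$ and $c$ as in (\ref{Ladder}), and let $E_0,E_1$ be the level sets of $c$. Say that a coalition $S$ \textit{holds} $Z\subseteq X$ if $\sigma_{a,b}(q^S)=1$ for all distinct $a,b\in Z$. Call $S$ \textit{strong} if $\sigma_{u,v}(q)=1$ for all distinct $u,v\in X$ and all $q$ equal to $1$ on $S$.

Let $u,v$ be distinct, and identify an $m$-element set $Z\subseteq X\setminus\{u,v\}$ with $E$. A profile \textit{attaches $Z$ to $u,v$ by $S$} if:
\begin{itemize}
\item voters in $S$ rank $u$ above $Z$ above $v$, and order $Z$ by $L$;
\item other voters rank $E_1$ above both $u,v$ and $E_0$ below both, and order each by $L$.
\end{itemize}
The other voters may rank $u$ against $v$ in any way. By Pareto, $P$ includes the order of $E$ on $Z$. Since $P$ omits $E$, it must also rank some pair that is incomparable in $E$. Such a pair consists of $y\in E_0$ and $x\in E_1$ with $yLx$. As $u$ dominates $y$ and $x$ dominates $v$, $yPx$ implies $uPv$. Therefore
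\begin{equation}\label{Alt}
uPv,\quad\mbox{or}\quad xPy\mbox{ for some }x\in E_1\mbox{ and }y\in E_0\mbox{ with }yLx.
\end{equation}
The pattern of such a pair $y,x$ is $q^S$. So if $S$ holds $Z$, weak IIA excludes the second alternative.

\textit{Step 1: if $S$ holds an $m$-element set $Z$, then $S$ is strong.} By (\ref{Alt}), $\sigma_{u,v}(q)=1$ for all distinct $u,v\notin Z$ and all $q$ equal to $1$ on $S$. In particular, $S$ holds $X\setminus Z$. For arbitrary $u,v$, repeat the argument with an $m$-element subset of $X\setminus(Z\cup\{u,v\})$.

\textit{Step 2: for every $S$, either $S$ or $V\setminus S$ is strong.} For each pair $a,b$, either $\sigma_{a,b}(q^S)\geq0$ or $\sigma_{b,a}(q^{V\setminus S})\geq0$. Consider $2m-3$ disjoint pairs. After exchanging $S$ with its complement if necessary, we find $m-1$ disjoint pairs $a_j,b_j$ with $\sigma_{a_j,b_j}(q^S)\geq0$. The set $Y$ of candidates outside these $m-1$ pairs has at least $m+2$ elements.

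Take distinct $u,v\in Y$, give them pattern $q^S$, and attach a subset $Z$ of $Y$ to them by $S$. Let voters in $S$ put $a_j$ and then $b_j$ between the $j$th and $(j+1)$st elements of $Z$. Let the other voters put the $b_j$ at the top and the $a_j$ at the bottom. If $yLx$ in $Z$, then for some $j$, $b_j$ dominates $x$ and $y$ dominates $a_j$. So $xPy$ would give $b_jPa_j$, contrary to $\sigma_{a_j,b_j}(q^S)\geq0$. Hence $uPv$ by (\ref{Alt}). Thus $S$ holds $Y$, and Step 1 applies.

\textit{Step 3: if $S_1$ and $S_2$ are strong, so is $S_1\cap S_2$.} Otherwise $S_3=V\setminus(S_1\cap S_2)$ is strong. No voter is in all three coalitions, so there are rankings of three candidates $u_1,u_2,u_3$ in which $S_j$ prefers $u_j$ to $u_{j+1}$, with indices modulo $3$. Since $|X|\geq3m+3$, we can insert three disjoint sets $Z_j$ into these rankings so that $Z_j$ is attached to $u_j,u_{j+1}$ by $S_j$. Then (\ref{Alt}) gives $u_1Pu_2Pu_3Pu_1$, a contradiction.

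We finish with the ultrafilter argument of \citet{Kirman1972}. The empty coalition is not strong, by Pareto. So the intersection of all strong coalitions contains a voter $d$. Then $V\setminus\{d\}$ is not strong, so $\{d\}$ is. By weak IIA, $d$ is a vetoer.
\end{proof}

\subsection{Classification of rationality conditions}

We use Ramsey's theorem for pairs and the product Ramsey theorem (\citealt[\S~5.1]{Graham1990}). The latter says that for all positive integers $k_0,\dots,k_n,r,m$, there is an $N$ such that every $r$-coloring of $\prod_i\binom{[N]}{k_i}$ is constant on $\prod_i\binom{A_i}{k_i}$ for some $m$-element sets $A_i\subseteq[N]=\{1,\dots,N\}$.

\Canon*

\begin{proof}
Fix $m\geq2$, and take $N$ large in terms of $m$ and $n$. Linearly order a sufficiently large $X$, and color each pair $x<y$ by $\sigma_{x,y}$. Ramsey's theorem gives a set of $N^{n+1}$ candidates on which this color is a constant $\sigma$. Identify this ordered set with $[N]^{\{0,\dots,n\}}$ in lexicographic order. Consider the profile in which voter $i$ ranks these candidates by their $i$th coordinate and ties all others at the bottom.

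For a fixed $q$, the pairs $x,y$ in this grid with $x_0<y_0$ and pattern $q$ correspond bijectively to the tuples $(\{x_i,y_i\})_{i=0}^n$ whose $0$th set has size $2$ and whose $i$th set has size $1+|q_i|$ for $i\in V$. Color the tuple $1$ if $xPy$, $-1$ if $yPx$, and $0$ otherwise. Applying the product theorem successively for all $q$, we obtain $m$-element sets $A_0,\dots,A_n$ such that within $\prod_iA_i$, the color depends only on $q$. Call it $g(q)$. Then $g(q)\in\{0,\sigma(q)\}$, and $g(\pm\one)=\pm1$ by Pareto.

Given a profile $\R$ on $\{1,\dots,m\}$, send $j$ to a point whose $0$th coordinate is the $j$th element of $A_0$, choosing the $i$th coordinates in $A_i$ to represent ballot $i$. This identifies $P_g(\R)$ with a restriction of $P$, so $P_g(\R)\in\Cond$. There are finitely many possible pairs $g,\sigma$, so one works for arbitrarily large $m$. By closure under restriction, it works for all $m$.
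\end{proof}

\Classification*

\begin{proof}
Examples \ref{ExLadder}--\ref{ExMaj} give the ``if'' directions. For the converses we assume only weak IIA in place of AS representability. Part 1 then follows from Theorem \ref{VetoThm}.

For parts 2 and 3, take $g$ and $\sigma$ from Lemma \ref{CanonLem}. We apply the familiar oligarchy argument (see \citealt{Weymark1984}) to $g$. Regard the ranking $1,\dots,m$ as the ballot of an extra voter $0$, and let $V^+=V\cup\{0\}$. On linear profiles, $xP_g(\R)y$ holds exactly when the set of members of $V^+$ preferring $x$ to $y$ belongs to a fixed family $\mathcal W$. Since $g(\pm\one)=\pm1$, we have $V,V^+\in\mathcal W$ and $\varnothing\notin\mathcal W$.

Suppose $S,T\in\mathcal W$ and $S\cap T\subseteq B\subseteq S\cup T$. There are linear rankings of three candidates in which exactly $S$ prefers $x$ to $y$, exactly $T$ prefers $y$ to $z$, and exactly $B$ prefers $x$ to $z$. Transitivity gives $B\in\mathcal W$. So $\mathcal W$ is closed under intersections and, taking $T=V^+$, under supersets. It therefore consists of the supersets of some nonempty $O\subseteq V$. On linear profiles, $P_g$ is thus the intersection of the ballots of $O$. Hence $\Cond$ contains all posets of dimension at most $|O|$.

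For part 2, suppose $O=\{d\}$, and let $q_d=1$. Take a profile on $\{1,2,3\}$ with pattern $q$ on $1,3$, in which $d$ ranks $2$ strictly between them and everyone else ranks $2$ strictly first. The patterns on $1,2$ and $2,3$ have no zero entry and have $d$th entry $1$, so $g$ takes the value $1$ on both. By transitivity, $g(q)=1$, and so $\sigma(q)=1$. By neutrality, $\sigma$ is the sign function of every pair. So $d$ is a vetoer, a contradiction. Hence $|O|\geq2$.

For part 3, suppose $|O|\leq n/2$, and choose $S\subseteq V\setminus O$ with $|S|=|O|$. Then $\sigma(q^O)=g(q^O)=1$ and $\sigma(q^S)=g(q^S)=-1$, contradicting anonymity. This argument does not use no veto.
\end{proof}

\subsection{Anonymous and neutral CCRs}

\Optimal*

\begin{proof}
That 3 implies 1 is Theorem \ref{HKcover}, and 1 clearly implies 2. Assume 2. Fix $m\geq2$, let $K=\binom m2$, and choose $n\geq3K+1$ as in 2. Take $g$ and $\sigma$ from Lemma \ref{CanonLem}. Since $\sigma$ is odd and invariant under permutations, $g(q)=0$ whenever $\sum_iq_i=0$.

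Let $E$ be a poset on $\{1,\dots,m\}$, labeled so that the ranking $L$ listing $1,\dots,m$ from the top extends $E$. Each incomparable pair $e=\{x,y\}$ has two linear extensions $L_e^+,L_e^-$ of $E$ in which $x,y$ are adjacent and which differ only on $e$: list the elements above $x$ or $y$, then $x$ and $y$ in either order, and then the rest. Let $L_e^+$ be the one that agrees with $L$ on $e$.

Suppose first that $n$ is odd and $g$ vanishes on all patterns with exactly one zero. For each $e$, give a separate voter the ballot $L_e^+$ with the pair $e$ tied. Give everyone else $L$. Then $P_g(\R)=E$, so $E\in\Cond$.

Otherwise, there is a set $V'\subseteq V$ of even size $n'\geq n-1$ such that $g(q)\neq0$ for some $q$ whose nonzero entries are exactly those in $V'$. (For even $n$, use $\one$.) Among these patterns, fix $q$ minimizing $\mu=|\sum_iq_i|$, independently of $E$. Then $\mu\geq2$. Divide $V'$ into a \textit{majority} and a \textit{minority} according to the sign of $q_i$. The majority has more than $K$ members.

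We will assign a linear extension of $E$ to each $i\in V'$. She submits it if $q_i=1$ and submits its reverse if $q_i=-1$. A voter outside $V'$ ties all candidates. Every comparable pair $x<y$ then has pattern $q$. The pattern of an incomparable pair is nonzero exactly on $V'$, and its sum has absolute value $|\mu-2\alpha+2\beta|$, where $\alpha$ and $\beta$ count the majority and minority voters whose extensions disagree with $L$ on that pair.

For each $e$, assign $L_e^-$ to a separate majority voter. If the minority has at least $K$ members, also assign each $L_e^+$ to a separate minority voter. Assign $L$ to everyone else in $V'$. When the minority has at least $K$ members, the paired ballots cancel outside $e$, as in \citealt{McGarvey1953}, so $\alpha-\beta=1$ for every incomparable pair. When it has fewer, $\beta=0$ and $1\leq\alpha\leq K\leq n'-2K<\mu$. In both cases $|\mu-2\alpha+2\beta|<\mu$, so $g$ leaves every incomparable pair unranked. Thus $P_g(\R)$ is $E$ if $g(q)=1$ and the converse of $E$ if $g(q)=-1$. Since $q$ does not depend on $E$, all $m$-element posets are in $\Cond$.
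\end{proof}

For the last proof, we need two facts about dimension (see \citealt{Trotter1992}). For $t\geq2$, the \textit{standard example}, with elements $a_1,\dots,a_t,b_1,\dots,b_t$ and only the relations $a_j>b_l$ for $j\neq l$, has dimension $t$. And if posets are substituted for the elements of a poset, the dimension of the result is the largest of the dimensions involved.

\Fixed*

\begin{proof}
For part 1, let $k=\lfloor n/2\rfloor+1$. Let $r_i(x)$ be the number of candidates that voter $i$ ranks strictly below $x$, and let $\mu(x)$ be the $k$th largest of these numbers. Define
\[\hat r_i(x)=\max\{r_i(x),\mu(x)\},\qquad\delta(x,y)=\min_{i\in V}\big(\hat r_i(x)-\hat r_i(y)\big).\]
Then $\delta(x,z)\geq\delta(x,y)+\delta(y,z)$. If $x$ dominates $y$, then $\delta(x,y)\geq1$. If $\delta(x,y)\geq1$, then the $k$ or more voters with $r_i(x)\geq\mu(x)$ all prefer $x$ to $y$. Put $xPy$ if $x$ dominates $y$, or if $\delta(x,y)\geq2$ in every profile with the given context for $x,y$. This CCR satisfies Pareto, anonymity, and neutrality. It is AS representable with advantage $\sum_iq_i$, and with standard $0$ in the contexts just described and $n-1$ in all others.

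We claim that $\delta(x,y)\geq3$ implies $xPy$. Within a context, a free voter $i$ has $r_i(x),r_i(y)\in\{c_i,c_i+1\}$ for a fixed $c_i$, and the other ballots are fixed. If $\delta(x,y)\geq3$, then $\mu(x)\geq c_i+3$ for each free $i$. So changing the pattern leaves every $\hat r_i(x)$ fixed and changes each $\hat r_i(y)$ by at most $1$. This proves the claim. Now if $xPyPz$, then either both steps are dominations or $\delta(x,z)\geq3$. So $P$ is transitive.

Obtain $E$ from the standard example of dimension $k+1$ by replacing each element $z$ with a chain $z^+>z^-$. Let $E^1=E$, and obtain $E^{t+1}$ by substituting $E^t$ for each element of $E$. All these posets have dimension $k+1$. By induction, every $t$-coloring of $E^t$ has a monochromatic copy of $E$, since either the last color occurs in every substituted block or some block avoids it.

Suppose an output does not omit $E^t$, where $t=\binom nk$. Color each candidate $x$ by a set of $k$ voters with the largest values $r_i(x)$, and take a copy of $E$ of a single color $O$. On this copy, $\hat r_i=r_i$ for $i\in O$ and $\hat r_i=\min_{j\in O}r_j$ otherwise. So $\delta(x,y)=\min_{i\in O}(r_i(x)-r_i(y))$, and $xPy$ implies $r_i(x)>r_i(y)$ for all $i\in O$. Since $a_j^+Pb_j^-$ fails, the claim gives an $i\in O$ with $r_i(a_j^+)\leq r_i(b_j^-)+2$ and hence $r_i(a_j^-)\leq r_i(b_j^+)$. Two indices $j\neq l$ share the same $i$, and then
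\[r_i(a_j^-)>r_i(b_l^+)\geq r_i(a_l^-)>r_i(b_j^+)\geq r_i(a_j^-),\]
a contradiction.

For part 2, index the voters by $\mathbb Z_3$. Take candidates $c$ and $x_j^t$ for $j\in\mathbb Z_3$ and $0\leq t\leq5$. Voter $i$ ranks by score, giving $x_j^t$ the score $t+2((i-j)\bmod3)$, giving $c$ the score $9/2$, and giving any other candidate $-1$. By anonymity and neutrality, $P$ is invariant under $j\mapsto j+1$. So for each $t$, the three candidates $x_j^t$ are incomparable. Each $x_j^5$ dominates $c$, which dominates each $x_j^0$. Hence for some $t$, the candidates $a_j=x_j^{t+1}$ and $b_j=x_j^t$ satisfy $a_jPc$ but not $b_jPc$ for all $j$. We have $a_jPb_j$ by Pareto. So $b_lPa_j$ never holds, as it would give $a_lPa_j$.

The patterns of $a_0,b_1$ and $a_0,b_2$ are $(-1,1,1)$ and $(-1,-1,1)$. The sign function is odd and invariant under permutations, so $a_0Pb_1$ and $a_0Pb_2$ cannot both hold. If exactly one holds, the $a_j$ and $b_j$ form a standard example of dimension $3$. Suppose neither holds and $P$ is the intersection of two linear orders. These rank the $a_j$ oppositely, so the same $a_j$ is in the middle in both. Take either order, and let $a_l$ be the lowest of the three in it. The other order has $a_l$ above $a_j$ above $b_j$. As $a_l$ and $b_j$ are incomparable, the first order has $b_j$ above $a_l$ and hence above $c$. This holds for both orders, so $b_jPc$, a contradiction.
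\end{proof}

\begin{thebibliography}{99}

\bibitem[Arrow(1951)]{Arrow1951} K.~J. Arrow. \textit{Social Choice and Individual Values}. Wiley, 1951.

\bibitem[Baigent(1987)]{Baigent1987} N.~Baigent. Twitching weak dictators. \textit{Journal of Economics}, 47:407--411, 1987.

\bibitem[Campbell and Kelly(2000)]{Campbell2000} D.~E. Campbell and J.~S. Kelly. Weak independence and veto power. \textit{Economics Letters}, 66:183--189, 2000.

\bibitem[Cato(2015)]{Cato2015} S.~Cato. Weak independence and social semi-orders. \textit{Japanese Economic Review}, 66, 2015. doi:10.1111/jere.12051.

\bibitem[Coban and Sanver(2014)]{Coban2014} C.~Coban and M.~R. Sanver. Social choice without the Pareto principle under weak independence. \textit{Social Choice and Welfare}, 43:953--961, 2014.

\bibitem[Doignon et~al.(1984)]{Doignon1984} J.-P. Doignon, A.~Ducamp, and J.-C. Falmagne. On realizable biorders and the biorder dimension of a relation. \textit{Journal of Mathematical Psychology}, 28:73--109, 1984.

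\bibitem[Dushnik and Miller(1941)]{Dushnik1941} B.~Dushnik and E.~W. Miller. Partially ordered sets. \textit{American Journal of Mathematics}, 63:600--610, 1941.

\bibitem[Fishburn(1987)]{Fishburn1987} P.~C. Fishburn. \textit{Interprofile Conditions and Impossibility}. Harwood, 1987.

\bibitem[Fishburn and Graham(1993)]{FishburnGraham} P.~C. Fishburn and R.~L. Graham. Lexicographic Ramsey numbers. \textit{Journal of Combinatorial Theory, Series A}, 62:280--298, 1993.

\bibitem[Graham et~al.(1990)]{Graham1990} R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer. \textit{Ramsey Theory}. Wiley, 2nd edition, 1990.

\bibitem[Holliday and Kelley(2021)]{HK} W.~H. Holliday and M.~Kelley. Escaping Arrow's Theorem: The Advantage-Standard Model. arXiv:2108.01134, 2021. Journal version in \textit{Theory and Decision}.

\bibitem[Kautz(1958)]{Kautz1958} W.~H. Kautz. Unit-distance error-checking codes. \textit{IRE Transactions on Electronic Computers}, EC-7:179--180, 1958.

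\bibitem[Kirman and Sondermann(1972)]{Kirman1972} A.~P. Kirman and D.~Sondermann. Arrow's theorem, many agents, and invisible dictators. \textit{Journal of Economic Theory}, 5:267--277, 1972.

\bibitem[MacWilliams and Sloane(1977)]{MacWilliams1977} F.~J. MacWilliams and N.~J.~A. Sloane. \textit{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem[McGarvey(1953)]{McGarvey1953} D.~C. McGarvey. A theorem on the construction of voting paradoxes. \textit{Econometrica}, 21:608--610, 1953.

\bibitem[Richter(1966)]{Richter1966} M.~K. Richter. Revealed preference theory. \textit{Econometrica}, 34:635--645, 1966.

\bibitem[Trotter(1992)]{Trotter1992} W.~T. Trotter. \textit{Combinatorics and Partially Ordered Sets: Dimension Theory}. Johns Hopkins University Press, 1992.

\bibitem[Weymark(1984)]{Weymark1984} J.~A. Weymark. Arrow's theorem with social quasi-orderings. \textit{Public Choice}, 42:235--246, 1984.

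\end{thebibliography}

\end{document}
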